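# A parity proof that infinite geometric Galton–Watson trees are stochastically ordered

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broman proved that the geometric Galton–Watson tree conditioned to be infinite is stochastically increasing in its parameter $p\in[1/2,1]$. We give a short elementary proof. Fair coin flips select a set of vertices, called gates, that does not depend on $p$. Opening each gate with probability $(2p-1)^2$ produces exactly the conditioned tree, so monotonicity is immediate. The law is identified by a parity count and the binomial theorem.

## 1. The result

Let $\mathcal V$ be the set of finite words over the positive integers. The empty word $o$ is the root, and the children of $u$ are $u1,u2,\dots$, from oldest to youngest. A *tree* is a subset of $\mathcal V$ that contains $o$ and contains the parent and the older siblings of each of its other vertices. Infinite degrees are allowed. Any nonempty union of trees is a tree.

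Suppose that each vertex other than $o$ is declared open or closed. The *cluster* is the largest tree with no closed vertex. Thus a tree lies in the cluster if and only if all its non-root vertices are open.

Write $q=1-p$. Let $T(p)$ be the cluster when vertices are open independently with probability $p$. The children of a vertex $u\in T(p)$ form the initial run of open vertices in $u1,u2,\dots$. So for $p<1$, $T(p)$ is the Galton–Watson tree with offspring law $(p^kq)_{k\ge0}$, and $T(1)=\mathcal V$.

For $p>1/2$, let $T_\infty(p)$ be $T(p)$ conditioned to be infinite. Let $T_\infty(1/2)$ be the local limit of the uniformly random tree $T_k$ with $k$ vertices, so that

$$
\mathbb P\big(t\subseteq T_\infty(1/2)\big)=\lim_{k\to\infty}\mathbb P(t\subseteq T_k)
\qquad\text{for every finite tree }t. \tag{1}
$$

Broman [2] defines $T_\infty(1/2)$ as the union of an increasing coupling of the $T_k$, which clearly satisfies (1). We use only (1). The proof below also shows that exactly one law satisfies it.

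**Theorem 1** (Broman [2]). *For $1/2\le p_1<p_2\le1$, there is a coupling in which $T_\infty(p_1)\subseteq T_\infty(p_2)$ almost surely.*

We prove this with the following construction.

1. Colour $o$ black. Colour every other vertex black or white by an independent fair coin.
2. Call the vertex $ui$ a **gate** if it is black and is preceded by an even number of black vertices in the list $u,u1,u2,\dots$.
3. Take independent uniform variables $U_v\in(0,1)$, independent of the colours. Close every gate $v$ with $U_v>(2p-1)^2$, and leave all other vertices open. Let $\tau(p)$ be the cluster.

**Theorem 2.** *For every $p\in[1/2,1]$, the tree $\tau(p)$ has the law of $T_\infty(p)$.*

The gates do not depend on $p$, and $(2p-1)^2$ increases on $[1/2,1]$. Hence $\tau(p_1)\subseteq\tau(p_2)$ whenever $p_1\le p_2$. So Theorem 2 implies Theorem 1, with a single coupling for all parameters.

## 2. Earlier work and what is new

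Lyons, Peled and Schramm [5] proved the analogue of Theorem 1 for Poisson offspring. Broman proved it for $\mathrm{Bin}(d,p)$ offspring with $d=2,3$ in [1], and for geometric offspring in [2].

The proof in [2] samples the sizes of the subtrees of the root by a specially designed sequential rule. It verifies the law and the monotonicity of that rule, and concludes by induction on depth and compactness. The argument is run first for $p_1=1/2$ and then for general $p_1$.

The shortest earlier route that I know goes through [1]. The classical first-child/next-sibling correspondence identifies $\mathcal V\setminus\{o\}$ with the binary tree, and $T(p)\setminus\{o\}$ with the site percolation cluster of its root. Theorem 1 is therefore equivalent to the case $d=2$ of [1]. That case is proved by decomposing at the root, showing by induction that $T_\infty(p)$ dominates each uniform finite tree, and then building a coupling recursively.

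All these proofs rely on the theorem of Luczak and Winkler [4] that uniformly random subtrees of successive sizes can be coupled increasingly. See Fleurat [3] for a later extension of that theorem.

The new contribution is Theorem 2 and the resulting proof of Theorem 1. The proof does not use the Luczak–Winkler theorem or any other domination result, and it needs no recursive coupling or compactness argument. Its only inputs about trees are two textbook formulas: the extinction probability of a branching process and the number of plane forests.

## 3. Proof of Theorem 2

The law of a random tree $T$ is determined by the probabilities $\mathbb P(t\subseteq T)$ for finite trees $t$. Indeed, these events are closed under intersection, and they include each event $\{v\in T\}$: take for $t$ the smallest tree containing $v$.

Fix a tree $t$ with $m<\infty$ vertices. We show that $T_\infty(p)$ and $\tau(p)$ each contain $t$ with probability

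$$
h_m=\begin{cases}\dfrac{p^m-q^m}{p-q},&p>1/2,\\[2mm] m\,2^{1-m},&p=1/2.\end{cases}
$$

### Step 1: the conditioned tree

If $T\supseteq t$, deleting the edges of $t$ splits $T$ into $m$ trees, one rooted at each vertex of $t$. After relabelling, this is a bijection between trees containing $t$ and $m$-tuples of trees. It preserves the total number of vertices.

Let $p>1/2$. Then $T(p)$ is finite with probability $r=q/p$, the smallest root of $r=q/(1-pr)$. The event $t\subseteq T(p)$ has probability $p^{m-1}$. Given this event, the $m$ pieces are independent copies of $T(p)$, because they are determined by disjoint sets of vertices outside $t$. The whole tree is infinite exactly when some piece is. Therefore

$$
\mathbb P\big(t\subseteq T_\infty(p)\big)=p^{m-1}\,\frac{1-r^m}{1-r}=h_m .
$$

Let $p=1/2$. The number of $m$-tuples of trees with $k\ge m$ vertices in total is the ballot number $\frac mk\binom{2k-m-1}{k-1}$. (This is Lagrange inversion [6, §5.4] for the generating function $F=x/(1-F)$ of trees.) Dividing by the same formula with $m=1$ gives

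$$
\mathbb P(t\subseteq T_k)
=m\,\frac{\binom{2k-m-1}{k-1}}{\binom{2k-2}{k-1}}
=m\prod_{i=1}^{m-1}\frac{k-i}{2k-1-i}
\;\xrightarrow[k\to\infty]{}\;m\,2^{1-m}.
$$

By (1), $\mathbb P(t\subseteq T_\infty(1/2))=h_m$.

### Step 2: the tree with gates

Let $B$ be the number of black vertices of $t$, and $G$ the number of gates in $t$. For $u\in t$, let $b_u$ be the number of black vertices among $u$ and its children in $t$. Put

$$
A=\{u\in t: b_u\text{ is odd}\}.
$$

The sum $\sum_{u\in t}b_u$ counts the root once and every other black vertex of $t$ twice. So it equals $2B-1$.

The vertex $u$ and its children in $t$ form an initial segment of the list $u,u1,u2,\dots$. Consider the first, third, fifth, … black vertices of this segment. There are $\lceil b_u/2\rceil$ of them. By definition, they are the gates among the children of $u$ in $t$, together with $u$ itself if $u$ is black. Summing over $u$ gives

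$$
G+B=\sum_{u\in t}\Big\lceil \frac{b_u}2\Big\rceil=\frac{2B-1+|A|}{2},
\qquad\text{that is,}\qquad |A|=2G+1. \tag{2}
$$

The set $A$ determines the colouring of $t$: working from the leaves to the root, the colour of $u$ is fixed by the parity of $b_u$ and the colours of its children in $t$. There are $2^{m-1}$ equally likely colourings. By (2), each gives a set $A$ of odd size, and $t$ has exactly $2^{m-1}$ subsets of odd size. Hence **$A$ is uniform among the subsets of $t$ of odd size.**

Put $s=2p-1=p-q$. We have $t\subseteq\tau(p)$ exactly when all $G$ gates in $t$ are open. Given the colours, this has probability $s^{2G}=s^{|A|-1}$, where $0^0=1$. Therefore

$$
\mathbb P\big(t\subseteq\tau(p)\big)=2^{1-m}\sum_{j\text{ odd}}\binom mj s^{\,j-1}.
$$

For $s=0$, this is $m\,2^{1-m}$. For $s>0$, the binomial theorem shows that it is

$$
\frac{(1+s)^m-(1-s)^m}{2^m s}=\frac{p^m-q^m}{p-q}.
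$$

In both cases it equals $h_m$. This proves Theorem 2, and hence Theorem 1. $\qquad\blacksquare$

## 4. Where the construction comes from

This section is motivation and is not needed for the proof. With $a_m=p^m+q^m$, one has

$$
h_{m+n}=\tfrac12\,h_ma_n+\tfrac12\,a_mh_n,
\qquad
a_{m+n}=\tfrac12\,a_ma_n+\tfrac12\,s^2\,h_mh_n .
$$

On the binary tree, the first identity expresses Broman's root decomposition [1, §2]. The conditioned tree consists of a root, a copy of itself on a random side, and an auxiliary tree on the other side. Broman compares the auxiliary trees for different $p$ through their sizes, which is why he needs the Luczak–Winkler theorem.

The second identity decomposes the auxiliary tree as well. Call $h$ odd and $a$ even. Then each identity splits a parity into two parities by a fair coin, and $p$ enters only through the factor $s^2$ when even splits into odd and odd. These splits are the gates.

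The bijection in Step 2 is a form of the standard fact that a set of edges in a finite tree is determined by its vertices of odd degree.
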